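\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\G}{{\mathcal G}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\z}{{\mathfrak z}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Hochschild cohomology of spaces with exterior cohomology]
{The Batalin-Vilkovisky algebra of the singular cochains on a space
with exterior cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

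\begin{abstract}
Suppose that the mod $p$ cohomology of a simply-connected space is the tensor
product of a polynomial algebra and an exterior algebra. We prove that the
Moore spectral sequence for the Hochschild cohomology of its cochain algebra
collapses exactly when that algebra is formal, and that this happens whenever
there is no $p$-torsion. For formal spaces with exterior cohomology we solve
the extension problems in the Batalin-Vilkovisky algebra. At odd primes the
answer is a closed formula in Steenrod operations. We also show that the
vanishing of $Sq^1$, or of any fixed number of Bockstein operators, does not
force the collapse.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Hochschild cohomology of the singular cochain algebra
$C^*(X)$ when the cohomology of $X$ is an exterior algebra, possibly tensored
with a polynomial algebra. Spaces are simply-connected CW complexes of finite
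type, and coefficients are in $\K=\Z/p$ unless others are specified. Exterior
generators have square zero. For odd $p$, exterior generators have odd degree
and polynomial generators have even degree. A differential graded (DG) algebra
is \emph{formal} if quasi-isomorphisms of associative DG algebras connect it
with its cohomology. We abbreviate $HH^*(A;A)$ to $HH^*(A)$.

The interest of the problem comes from string topology. For a closed manifold
$M$, the ring $HH^*(C^*(M))$ is a model for the loop homology \cite{CJ}.
Menichi \cite{Me2} made it a Batalin-Vilkovisky (B-V) algebra by combining
the Connes operator with the class of constant loops. We always use this
structure, as recalled for Poincar\'e duality spaces in
\cite[Proposition 4.1]{K}.

Kuribayashi \cite[Theorem 1.1]{K} computed the ring $HH^*(C^*(X))$ for
polynomial cohomology. For exterior cohomology he used the Moore spectral
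sequence, which comes from the filtration of Hochschild cochains by length and
has $E_2=HH^*(H^*(X))$. His Theorem 1.3 asserts that if $p=2$ and $Sq^1=0$,
then the associated bigraded B-V algebra is this $E_2$-term. He solved the
extension problems for two generators of the same degree $n>4$.

Later, Bohmann, Gerhardt and Shipley \cite{BGS} determined the additive
structure of the free loop homology for odd generators of degrees
$n_1\leq\dots\leq n_l$ with $n_l+\sum n_i\leq p(n_1-1)$. The Chas-Sullivan B-V
algebra is known for complex Stiefel manifolds \cite{T} and for Lie groups
\cite{H}. Recently Mukilraj \cite{Mu} identified it with $HH^*(H^*(G))$ for
simply-connected Lie groups $G$ away from the torsion primes, and conjectured
that $C^*(G)$ is formal compatibly with Poincar\'e duality. On the other hand,
Menichi \cite{Me1} had found that the mod $2$ loop homology of $S^2$ is not
the B-V algebra $HH^*(H^*(S^2))$.

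We ask when the spectral sequence collapses, and what the B-V algebra is when
it does. The first answer involves the following notion.

\begin{defn}
Let $y\in H^n(X;R)$ and let $t$ be a variable of degree $1-n$. For
$2\leq k\leq\infty$, a \emph{$k$-system} for $y$ is a series
$\tau=\sum_{0<j<k}a_jt^j$ of degree one, with $a_j\in C^*(X;R)$, such that
$\delta\tau+\tau^2\equiv0$ modulo $t^k$ and $[a_1]=y$. The class $y$ is
\emph{flat} if it has an $\infty$-system.
\end{defn}

Up to signs, a $k$-system is a defining system for the Massey power
$\langle y\rangle^k$ of Kraines \cite{Kr}. Its value, a class $o_k$ of degree
$k(n-1)+2$, is the obstruction to extending it to a $(k+1)$-system.

\begin{thm}\label{thm:1}
Suppose that $H^*(X)=\wedge(y_1,\dots,y_l)\otimes\K[x_1,\dots,x_m]$. The
following conditions are equivalent.
\begin{enumerate}
\item[(i)] The Moore spectral sequence collapses at the $E_2$-term.
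\item[(ii)] The algebra $C^*(X)$ is formal.
\item[(iii)] Each $y_i$ is flat.
\end{enumerate}
They imply that, as a Gerstenhaber algebra,
\begin{equation}\label{eq:HH}
HH^*(C^*(X))\cong HH^*(H^*(X))=
H^*(X)\otimes\wedge(\mu_1,\dots,\mu_m)\otimes\K[\nu_1,\dots,\nu_l],
\end{equation}
where $\deg\mu_j=1-\deg x_j$, $\deg\nu_i=1-\deg y_i$, and power series in the
$\nu_i$ are allowed in each degree. If $m=0$, they are also equivalent to the
existence of an isomorphism \eqref{eq:HH} of graded vector spaces.
\end{thm}

The case $l=0$ contains \cite[Theorem 1.1]{K}. To verify (iii), consider the
condition
\[
H^*(X;\Z/p^s)\longrightarrow H^*(X;\Z/p)\ \text{ is surjective.}
\tag{$B_s$}
\]
It says that the first $s-1$ Bockstein operators vanish. Thus $(B_1)$ always
holds, and for $p=2$ the condition $(B_2)$ means that $Sq^1=0$.

\begin{thm}\label{thm:2}
{\em (i)} Let $X$ satisfy $(B_s)$. Then every mod $p$ class of odd degree has a
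$p^s$-system, and for $p=2$ so does every class of square zero. If
$H^*(X;\Z)$ has no $p$-torsion, these classes are flat.

{\em (ii)} The conditions of Theorem \ref{thm:1} hold if $H^*(X;\Z)$ has no
$p$-torsion. They also hold if $m=0$, $X$ satisfies $(B_s)$ and
$\sum_i\deg y_i\leq p^s(\min_i\deg y_i-1)+1$.

{\em (iii)} For every prime power $p^s>2$, there is a simply-connected closed
manifold which satisfies $(B_s)$, whose mod $p$ cohomology is exterior on odd
generators, and on which one generator has no $(p^s+1)$-system.
\end{thm}

\begin{rem}
For $p^s=4$, the manifold in (iii) has exterior cohomology and $Sq^1=0$, yet
\eqref{eq:HH} fails even additively. Hence \cite[Theorem 1.3]{K} is false as
stated. So is the collapse statement for the free loop space in the form in
which it is quoted there from \cite{Sm}. Theorems \ref{thm:1} and \ref{thm:2}
provide the hypotheses that should replace $Sq^1=0$.
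\end{rem}

We turn to the B-V operator. Let $H=H^*(M)=\wedge(y_1,\dots,y_l)$ with
$l\geq1$. The B-V algebra of the Poincar\'e duality algebra $H$ is
\[
P=H\otimes\K[\nu_1,\dots,\nu_l],\qquad
\Delta_0=\sum_i\frac{\partial^2}{\partial y_i\,\partial\nu_i}.
\]
Let $\int:P\to\K[\nu_1,\dots,\nu_l]$ be evaluation on the orientation class.
Put $\xi(z)=\mathcal P^kz$ if $p$ is odd and $\deg z=2k+1$, and
$\xi(z)=Sq^{\deg z-1}z$ if $p=2$. Using the iterates of $\xi$, define
\begin{equation}\label{eq:lambda}
\lambda_i=y_i+\xi(y_i)\nu_i^{p-1}+\xi^2(y_i)\nu_i^{p^2-1}+\cdots\in P.
\end{equation}
For $I\subset\{1,\dots,l\}$, write $y_I$ and $\lambda_I$ for the ordered
products indexed by $I$.

\begin{thm}\label{thm:3}
Let $M$ be as above and satisfy the conditions of Theorem \ref{thm:1}. There
are elements $\e_i\in H[\nu_i^p]$ of degree zero and constant term $1$ such
that $HH^*(C^*(M))$ is isomorphic, as a B-V algebra, to $P$ with the operator
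\[
\Delta(f)=u^{-1}\Delta_0(uf).
\]
Here $u\in P$ is the unit determined by
\[
\int u\,y_I=\int\e_1\cdots\e_l\,\lambda_I\qquad\text{for all } I.
\]
If $p$ is odd, then all $\e_i$ equal $1$. The same holds for $p=2$ if the
generators have odd degrees and $H^*(M;\Z)$ has no $2$-torsion.
\end{thm}

\begin{thm}\label{thm:4}
In the situation of Theorem \ref{thm:3}, the following are equivalent.
\begin{enumerate}
\item[(a)] $HH^*(C^*(M))\cong(P,\Delta_0)$ as a B-V algebra.
\item[(b)] The unit $1$ lies in the image of $\Delta$.
\item[(c)] The class $y_1\cdots y_l$ is not in the subalgebra of $H$ generated
by the $\xi(y_i)$ and the coefficients of the $\e_i$.
\item[(d)] Some $A_\infty$-quasi-isomorphism $H\to C^*(M)$ matches the
Poincar\'e duality class of $H$ with the class of constant loops.
\end{enumerate}
\end{thm}

These conditions can fail for torsion-free spaces with odd generators; see
Remark \ref{rem:exotic}. The proof of Theorem \ref{thm:4} also settles
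Mukilraj's conjecture over all the rings for which it is stated; see Corollary
\ref{cor:Lie}. Two things are not done here. In the remaining cases at $p=2$,
the $\e_i$ are defined in Section 5 but not expressed by primary operations.
Also, we do not compute $HH^*(C^*(M))$ when $C^*(M)$ is not formal.

Section 2 introduces a group of twisting cochains, which is our main tool.
Theorem \ref{thm:1} is proved in Section 3 and Theorem \ref{thm:2} in Section
4. Section 5 contains the proofs of Theorems \ref{thm:3} and \ref{thm:4}, and
their applications.

\section{The product of twisting cochains}

The words commutative and central are meant in the graded sense. Let $\m$ be a
nilpotent graded ring without unit, and consider the DG ring
$C^*(X;\m)=\text{Hom}(C_*(X;\Z),\m)$ of normalized cochains. An element $\tau$
of degree one has \emph{curvature} $F(\tau)=\delta\tau+\tau^2$. It is a
\emph{twisting cochain} if $F(\tau)=0$. The gauge group $1+C^*(X;\m)^0$ acts by
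$\tau\mapsto g^{-1}\tau g+g^{-1}\delta g$, and this action conjugates the
curvature. Let $\G(\m)$ be the set of gauge classes of twisting cochains. We
write $H^i(X;\m)$ for cohomology in total degree $i$.

We use the standard invariance theorem for twisting cochains; see \cite{Ka2},
and \cite{GM} for its Lie analogue. Suppose that a map of DG rings preserves
finite multiplicative filtrations, whose first terms $F^1$ are the whole rings,
and is a quasi-isomorphism on the associated graded complexes. Then it induces
a bijection on gauge classes.

Let $\m_1,\m_2\subset\m$ be subrings which commute with each other, and let
$\tau_i\in C^*(X;\m_i)^1$. In $\text{Hom}(C_*(X)\otimes C_*(X),\m)$ we have
\begin{equation}\label{eq:curv}
F(\tau_1\otimes1+1\otimes\tau_2)=F(\tau_1)\otimes1+1\otimes F(\tau_2).
\end{equation}
The shuffle map $C_*(X)\otimes C_*(X)\to C_*(X\times X)$ is a chain homotopy
equivalence and a map of coalgebras. Two twisting cochains therefore determine
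a gauge class on $X\times X$. Restriction to the diagonal gives a natural
product
\[
\G(\m_1)\times\G(\m_2)\longrightarrow\G(\m).
\]
It is associative, commutative and unital, because the shuffle map is. This is
a form of Munkholm's strong homotopy commutativity of cochains \cite{Mun}. If
$\m^2=0$, then $\G(\m)$ is the additive group $H^1(X;\m)$.

\begin{lem}\label{lem:group}
Let $\m$ be commutative.
\begin{enumerate}
\item[(i)] $\G(\m)$ is an abelian group.
\item[(ii)] For a split square-zero extension $\m\oplus N$ by a module $N$, one
has $\G(\m\oplus N)=\G(\m)\times H^1(X;N)$.
\item[(iii)] Let $\m=\bigoplus_{j\geq1}\m_j$ have a second grading, called
weight. If $c\in\G(\m)$ is trivial modulo weights $\geq j$, then modulo weights
$>j$ it comes from a unique class in $H^1(X;\m_j)$, its leading term.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We use induction on the order of nilpotency. Let $N$ be the last nonzero
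power of $\m$. The obstruction to lifting an element of $\G(\m/N)$ is the class
in $H^2(X;N)$ of the curvature of any lift. It is additive by \eqref{eq:curv}.
So for $c\in\G(\m)$, the inverse of $c$ modulo $N$ lifts to some $c'$. Then
$cc'$ comes from the group $H^1(X;N)$ and is invertible.

(ii) The kernel of the split projection onto $\G(\m)$ is the quotient of
$H^1(X;N)$ by conjugation with the cocycles in $1+C^*(X;\m)^0$. This action is
trivial, since the cup product is commutative in cohomology.

(iii) Existence holds because gauge transformations lift. If a gauge
transformation $g$ carries $0$ to a cocycle $b$ of weight $j$ modulo weights
$>j$, then $\delta g=gb=b$ there. So $b$ is a coboundary.
\end{proof}

For even classes at the prime $2$, we shall need an obstruction class for
extensions which are not commutative.

\begin{lem}\label{lem:ob}
Let $N\subset\m$ be a central ideal with $N^2=0$ and $\m/N$ commutative. There
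is a map $\ob:\G(\m/N)\to H^2(X;N)$, natural in $(\m,N)$, with the following
properties.
\begin{enumerate}
\item[(i)] It vanishes on the image of $\G(\m)$. If $\m N=0$, it is the class
of the curvature of a lift.
\item[(ii)] If $c_1,c_2$ have representatives which lift to cochains with
values in two mutually commuting subrings of $\m$, then
$\ob(c_1c_2)=\ob(c_1)+\ob(c_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bar\tau$ be a twisting cochain over $\m/N$, let $\tau$ be a lift, and let
$\eta$ be a symbol of degree $-1$. Since $\delta F(\tau)+[\tau,F(\tau)]=0$, the
element $\bar\tau+\eta F(\tau)$ is a twisting cochain over the commutative ring
$\m/N\oplus\eta N$. Adding $e\in C^*(X;N)^1$ to $\tau$ changes it by the gauge
transformation $1\pm\eta e$. A gauge transformation of $\bar\tau$ also changes
it by a gauge transformation. Define $\ob$ to be its component in
$H^1(X;\eta N)=H^2(X;N)$ under Lemma \ref{lem:group}(ii).

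Naturality and (i) are immediate. The construction also applies to the
coalgebra $C_*(X)\otimes C_*(X)$. There \eqref{eq:curv} shows that it preserves
the products in (ii).
\end{proof}

Let $T=R[t_1,\dots,t_r]$, where the variables have even degrees or $R=\Z/2$.
Give each $t_i$ and $dt_i$ weight one. Let $\m$ be the augmentation ideal of
$T$ and let $\Omega=\bigoplus T\,dt_i$, both truncated above the same weight.
The ring map $f\mapsto(f,df)$ from $\m$ to $\m\oplus\Omega$ and Lemma
\ref{lem:group}(ii) give a homomorphism
\[
\dlog:\G(\m)\longrightarrow H^1(X;\Omega).
\]
It commutes with substitution of variables. If $c$ has leading term $b$, then
$\dlog c=db$ modulo higher weights. Over $T$ itself we take the inverse limit
of these groups. Every element of the limit is represented by a twisting
cochain, again because gauge transformations lift.

\section{The collapse of the Moore spectral sequence}

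Put $A=C^*(X)$ and $H=H^*(X)$, with $X$ as in Theorem \ref{thm:1}. The Koszul
resolution and its diagonal \cite[Section 2]{K} give the ring $HH^*(H)$
displayed in \eqref{eq:HH}. The classes $\nu_i$ and $\mu_j$ are represented, up
to sign, by the commuting derivations $\partial/\partial y_i$ and
$\partial/\partial x_j$. Since the Gerstenhaber bracket is a biderivation, the
brackets with $\nu_i,\mu_j,y_i,x_j$ are, up to sign, the partial derivatives
with respect to $y_i,x_j,\nu_i,\mu_j$. We obtain the following.

\begin{lem}\label{lem:center}
A bihomogeneous element of $HH^*(H)$ whose brackets all vanish is a polynomial
in the $x_j^p$ and the $\nu_i^p$. \qed
\end{lem}

In characteristic zero, degeneration implies formality in great generality
\cite{Ma,MR}. Here Lemma \ref{lem:center} replaces the Euler derivation used in
those arguments. The implication (iii)$\Rightarrow$(ii) below extends the
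method of \cite{SH,Mun} for polynomial algebras.

\begin{proof}[Proof of Theorem \ref{thm:1}]
(iii)$\Rightarrow$(ii). Let
$T=\K[\nu_1,\dots,\nu_l]\otimes\wedge(\mu_1,\dots,\mu_m)$, and let $E$ be the
cobar construction on the dual coalgebra $T^\vee$. By Koszul duality, the
twisting cochain $\tau_H=\sum y_i\nu_i+\sum x_j\mu_j$ defines a
quasi-isomorphism $E\to H$.

Choose $\infty$-systems $c_i(\nu_i)$ for the $y_i$ and cocycles $b_j$
representing the $x_j$. Each $b_j\mu_j$ is a twisting cochain, since
$\mu_j^2=0$. The product of all these is represented by a twisting cochain
$\tau$ over $T$ whose linear term represents $\tau_H$. It defines the second of
the DG algebra maps
\begin{equation}\label{eq:zigzag}
H\longleftarrow E\longrightarrow A.
\end{equation}
The resulting algebra map $H\to H^*(A)$ fixes the generators. Hence $A$ is
formal.

(ii)$\Rightarrow$(iii). We may assume that the quasi-isomorphisms induce the
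identity of $H$. If $z\in H$ and $z^2=0$, then $zt$ is a twisting cochain for
$H$. By the invariance theorem, $z$ is flat.

(ii)$\Rightarrow$(i). The spectral sequence is invariant under
$A_\infty$-quasi-isomorphisms from the $E_2$-term on, and it collapses for $H$.

(i)$\Rightarrow$(ii). Let $(H,m_2,m_3,\dots)$ be a minimal $A_\infty$-model of
$A$ \cite{Ka1}. Suppose that $k\geq3$ and that $m_j=0$ for $2<j<k$. Then $m_k$
is a Hochschild cocycle of length $k$ and total degree $2$. The first possible
differential after $d_1$ is $d_{k-1}$, the bracket with $[m_k]$. By (i) and
Lemma \ref{lem:center}, $[m_k]$ is a polynomial in the $x_j^p$ and $\nu_i^p$.
For odd $p$ it vanishes, since $p$ does not divide its degree.

For $p=2$, if $[m_k]\neq0$, then $k=2j$ and $[m_k]=[f]^2$ for a cocycle $f$ of
length $j\geq2$ and total degree one. Transport the structure along the
$A_\infty$-isomorphism whose only components are the identity and $f$. The new
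operations $m'_r$ agree with $m_r$ for $r\leq j$. The equations for an
$A_\infty$-map then give
\[
m'_{j+1}=\partial f=0,\qquad m'_r=0\quad(j+1<r<k),\qquad m'_k=m_k+f\smile f,
\]
where $\partial$ is the Hochschild differential. Hence $[m'_k]=0$.

For every $p$ we may therefore assume that $m_k$ is a coboundary. An
isomorphism with one further component, of length $k-1$, removes it. The changes
made at stage $k$ are the identity in lengths less than $k/2$. Their infinite
composite thus exists, and $A$ is formal.

Formality gives \eqref{eq:HH}, by the invariance of the Gerstenhaber algebra
under quasi-isomorphisms \cite{FMT}. If $m=0$, the spectral sequence converges
\cite[Theorem 3.1]{K} and $E_2$ is finite-dimensional in each total degree. An
additive isomorphism \eqref{eq:HH} then forces all differentials to vanish.
\end{proof}

\section{Massey powers and Bockstein operators}

Kraines \cite{Kr} proved that $\langle y\rangle^p=-\beta\xi(y)$ for odd $p$ and
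$y$ of odd degree. Saneblidze \cite{Sa} showed that integral Massey powers have
finite order. We control the order by an additivity argument, modelled on the
study of curves in a commutative formal group.

\begin{lem}\label{lem:odd}
Let $R$ be a commutative ring and $k\geq2$. Suppose that every class of odd
degree in $H^*(X;R)$ has a $k$-system. Then every $k$-system $c$ for such a
class satisfies $\binom ki o_k(c)=0$ for $0<i<k$.
\end{lem}

\begin{proof}
Let $\m$ be the augmentation ideal of $R[t,t']$ modulo weights $>k$, and put
$N=\m_k$. The element
\begin{equation}\label{eq:rho}
\rho(c)=c(t+t')\,c(t)^{-1}c(t')^{-1}\in\G(\m/N)
\end{equation}
has no linear term. Its leading term is a sum of terms $zw$, where $z$ is a
class of odd degree and $w$ is a monomial of weight at least two.

Choose a $k$-system $c_z$ for $z$. Since $w^k=0$ in $\m$, the element $c_z(w)$
is defined in $\G(\m)$. Dividing by these elements raises the weight of the
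leading term. By repetition, $\rho(c)$ lifts to $\G(\m)$. Lemma \ref{lem:ob}
now gives $o_k(c)\big((t+t')^k-t^k-t'^k\big)=0$.
\end{proof}

Recall that the greatest common divisor of these binomial coefficients is
$\ell$ if $k$ is a power of a prime $\ell$, and is $1$ otherwise. Recall also
that under $(B_s)$ the module $H^*(X;\Z/p^r)$ is free over $\Z/p^r$ for
$r\leq s$, and is the reduction of $H^*(X;\Z/p^s)$.

\begin{prop}\label{prop:odd}
{\em (i)} If $R\subset\Q$ and $H^*(X;R)$ is torsion-free, then every class of
odd degree in $H^*(X;R)$ is flat.

{\em (ii)} If $(B_s)$ holds and $1\leq r\leq s$, then every class of odd degree
in $H^*(X;\Z/p^r)$ has a $p^{s-r+1}$-system.
\end{prop}

\begin{proof}
Every class has a $2$-system. In (i), Lemma \ref{lem:odd} shows inductively
that every $k$-system extends.

Over $\Z/p^r$, the lemma allows us to pass from $k$ to $k+1$ whenever $k$ is
not a power of $p$. This proves (ii) for $r=s$. Suppose that (ii) holds for
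some $r\geq2$, and put $k=p^{s-r+1}$. Each obstruction $o_k$ is killed by $p$,
so it is divisible by $p^{r-1}$. Hence every odd class with coefficients in
$\Z/p^{r-1}$ has a $(k+1)$-system, and therefore a $pk$-system.
\end{proof}

Now let $p=2$ and let $y$ be a mod $2$ class of even degree. Call a $k$-system
$c$ for $y$ \emph{normal} if $\dlog c=y\,dt$. Every $2$-system is normal.

\begin{prop}\label{prop:even}
Suppose that $y^2=0$ and that $(B_s)$ holds with $s\geq2$. If $2\leq k<2^s$,
then every normal $k$-system for $y$ extends to a normal $(k+1)$-system.
\end{prop}

\begin{proof}
The variables $t,t'$ now have odd degree. Let $\m$ be the augmentation ideal of
$\Z/4[t]\otimes\Z/4[t']$ modulo weights $>k$, so that $tt'=-t't$. The subring
$\z$ generated by $t^2$ and $t'^2$ is central. All commutators lie in $2\m$, so
the ideal $N=2\m+\m_k$ satisfies the hypotheses of Lemma \ref{lem:ob}.

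We first make an observation. Suppose that $\rho\in\G(\m/N)$ and $\dlog\rho=0$.
The leading term $b$ of $\rho$ satisfies $db=0$. So it is a sum of terms $zw$,
with $w$ a monomial in $t^2,t'^2$ and $z$ of odd degree. By Proposition
\ref{prop:odd}, a lift of $z$ to $\Z/4$ has a $2^{s-1}$-system $c_z$. As
$2^s>k$, the element $c_z(w)$ is defined in $\G(\z)$. Its reduction mod $2$ is
killed by $\dlog$. Dividing and repeating, we see that $\rho$ comes from
$\G(\z)$.

Let $c$ be a normal $k$-system. The observation applies to the element
$\rho(c)$ defined as in \eqref{eq:rho}. The subring $\z$ and the subrings
generated by $t$ and by $t'$ commute pairwise. Hence
\[
\ob\big(c(t+t')\big)=\ob\big(c(t)\big)+\ob\big(c(t')\big).
\]
Apply Lemma \ref{lem:ob} also to the analogous pair $(\m,N)$ in one variable,
and let $\tilde o\,t^k$ be the weight $k$ part of $\ob(c)$. By naturality,
$\tilde o\in H^*(X;\Z/4)$ reduces to $o_k(c)$, and
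\[
\tilde o\,\big((t+t')^k-t^k-t'^k\big)=0 .
\]
Here $(t+t')^2=t^2+t'^2$. For odd $k$, the coefficient of $t^{k-1}t'$ gives
$\tilde o=0$. For even $k\geq4$, the coefficients $\binom{k/2}{i}$ give
$2\tilde o=0$, so $o_k(c)=0$ by freeness. Finally, $o_2(c)=y^2=0$. Thus $c$
extends to a $(k+1)$-system $c'$.

Write $\dlog c'=y\,dt+gt^{k-1}dt$. For odd $k$, multiplication by the class of
$gt^k$ makes $c'$ normal. For even $k$ we claim that $g=0$. After division by
an element coming from $\G(\z)$, the element $\rho(c')\in\G(\m/2\m)$ becomes a
class $b$ of weight $k$ with $db=\dlog\rho(c')$. Therefore
\[
\partial b/\partial t=g\big((t+t')^{k-1}-t^{k-1}\big).
\]
Since $\partial^2/\partial t^2=0$, we get $g\big((t+t')^{k-2}-t^{k-2}\big)=0$.
This proves the claim for $k\geq4$.

For $k=2$, the class $g$ is the coefficient of $tt'$ in $b$, and it can be
computed modulo $t^2$ and $t'^2$. The quotient \eqref{eq:rho} is defined over
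the commutative ring $\wedge_{\Z/4}(t,t')$ for a $2$-system of a lift of $y$.
It equals $\tilde g\,tt'$ for a lift $\tilde g$ of $g$. It is symmetric in $t$
and $t'$, whereas $t't=-tt'$. Thus $2\tilde g=0$, and $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Part (i) follows from Propositions \ref{prop:odd} and \ref{prop:even}; the case
$p^s=2$ is trivial. In the absence of $p$-torsion, we use $R=\Z_{(p)}$ for odd
classes and apply Proposition \ref{prop:even} for all $k$. Under the inequality
in (ii), the obstructions $o_k$ with $k\geq p^s$ lie above the top degree of
$H^*(X)$. Hence (ii) follows from (i).

We construct the manifolds in (iii). Put $q=p^s$. Let $r=2$ if $p$ is odd and
$r=3$ if $p=2$, and set
\[
a=q(r-1),\qquad U=SU(a+1),\qquad Y=\CP^a\wedge\CP^a .
\]
Let $L,L'$ be the Hopf bundles on the two factors of $Y$, with first Chern
classes $x,x'$. The standard map $\Sigma\CP^a\to U$ is surjective in
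$K$-theory, so we can choose $\kappa\in\widetilde K^{-1}(U)$ restricting to
$L-1$ under Bott periodicity. For large $n$, represent $q(\kappa\times\kappa)$
by a map $U\wedge U\to BSU(n)$. Pulling back to $U\times U$ gives a principal
bundle
\[
SU(n)\stackrel{i}{\longrightarrow}M\longrightarrow U\times U .
\]
Its total space is a simply-connected closed manifold.

Write $1+w$ for the total Chern class of $\kappa\times\kappa$. In the exterior
algebra $H^*(U\times U;\Z)$, the power $w^j$ is divisible by $j!$. Hence
$(1+w)^q\equiv1$ mod $q$. The generators of $H^*(SU(n);\Z/q)$ therefore extend
to $M$. By the Leray-Hirsch theorem, $M$ satisfies $(B_s)$ and $H^*(M)$ has a
simple system of generators of odd degree. Their squares vanish. For $p=2$ this
follows from $z^2=Sq^1Sq^{\deg z-1}z$ and $s\geq2$. Thus $H^*(M)$ is exterior.

Let $y\in H^{2r+1}(M)$ restrict to the primitive generator of $H^*(SU(n))$, and
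suppose that $y$ has a $(q+1)$-system. By Adams' cobar theorem \cite{A}, this
gives a ring map
\[
\theta:H_*(\Omega M)\longrightarrow\K[t]/(t^{q+1}),
\]
whose coefficient of $t$ is, up to sign, evaluation on the loop suspension of
$y$. For a finite complex $Z$, the assignment $f\mapsto\theta(f):=\theta\circ
f_*$ is a homomorphism from $[Z,\Omega M]$ to the abelian group of degree zero
units of $H^*(Z)[t]/(t^{q+1})$.

Restrict the bundle to $\Sigma\CP^a\times\Sigma\CP^a$. Its classifying map
factors through $\Sigma^2Y$; let $g:Y\to\Omega SU(n)$ be the double adjoint.
The bundle is trivialized over $\Sigma\CP^a\vee\Sigma\CP^a$, which gives a lift
$e$ of this wedge to $M$. The product is the mapping cone of the universal
Whitehead product $W:\Sigma Y\to\Sigma\CP^a\vee\Sigma\CP^a$. Comparing this
cofibre sequence with the fibration, we see that the adjoint of $e\circ W$ is
$\Omega i\circ g$ or its inverse.

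Thus $\Omega i\circ g$ is a Samelson product up to inversion, and it becomes a
commutator on $\CP^a\times\CP^a$. Since $H^*(Y)$ injects into the cohomology of
that product, we conclude that $\theta(\Omega i\circ g)=1$.

On the other hand, $g=g_0^q$, where $g_0:Y\to\Omega SU(n)\to BU$ classifies
$\pm(L-1)(L'-1)$. The loop suspension of the generator of $H^{2r+1}(SU)$ is, up
to sign, the $r$th Newton class. So
$\theta(\Omega i\circ g_0)=1\pm vt+\cdots$, where $v=(x+x')^r-x^r-x'^r$. It
follows that
\[
\theta(\Omega i\circ g)=1\pm v^qt^q .
\]
But $v^q$ contains the nonzero term $r^qx^{a}x'^q$. This is a contradiction.
\end{proof}

\section{The Batalin-Vilkovisky algebra}

In this section the coefficient ring $R$ is $\K$, and $M$ is as in Theorem
\ref{thm:3}. We also allow $R$ to be a subring of $\Q$ over which $M$ has
exterior cohomology on odd generators. Put $A=C^*(M;R)$, $H=H^*(A)$,
$T=R[\nu_1,\dots,\nu_l]$ and $P=H\otimes T$. By Section 3 and Proposition
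\ref{prop:odd}, every class of odd degree is flat. If $R=\Z/2$, so is every
class of positive degree.

Let $ev:LM\to M$ be the evaluation map of the free loop space, and let
$\iota:M\to LM$ be the inclusion of constant loops. Rotation of loops defines a
derivation $D$ of degree $-1$ on $H^*(LM)$. It commutes with Steenrod powers
and satisfies $D^2=0$ and $\iota^*D=0$. Put $\sigma=D\circ ev^*$.

We use three properties of the natural Jones isomorphism
$J:HH_*(A)\to H^*(LM)$.
\begin{enumerate}
\item[(J1)] It sends a cocycle $a\in A$ to $ev^*[a]$, and carries the Connes
operator $B$ to $D$ \cite{J}.
\item[(J2)] It is multiplicative, where $HH_*(A)$ has the product given by the
shuffle map to $HH_*(A\otimes A)\cong HH_*(C^*(M\times M))$ followed by
restriction to the diagonal \cite{NT}.
\item[(J3)] It carries
$a_0[a_1|\cdots|a_k]\mapsto\pm\bar a_0[\bar a_k|\cdots|\bar a_1]$ to reversal of
loops. Here $a\mapsto\bar a$ is the anti-automorphism of $A$ which reverses
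singular simplices; it induces the identity on $H$ \cite{U}.
\end{enumerate}
For $R\subset\Q$ the construction \eqref{eq:zigzag} still applies. So $HH_*(A)$
is torsion-free, and identities in it can be checked over $\Q$.

The class of constant loops is the element $[m]\in HH^*(A;A^\vee)$ given by the
functional $\int\iota^*J$ on $HH_*(A)$. The B-V operator is defined by
\begin{equation}\label{eq:BV}
\Delta(f)\smile[m]=B^\vee(f\smile[m]).
\end{equation}
For $H$, the same formula with the Poincar\'e duality class $[m_0]$ gives an
operator of order two which kills the generators. The brackets in Section 3
show that it is $\pm\Delta_0$. We suppress this conventional sign, since
replacing all $\nu_i$ by $-\nu_i$ does not affect Theorem \ref{thm:3}.

Let $\tau$ be a twisting cochain over a commutative polynomial ring
$R[t_1,\dots,t_r]$, and let $b$ be a cocycle for $\delta+[\tau,-]$. Then
$\sum_kb[\tau|\cdots|\tau]$, with $k$ copies of $\tau$, is a power series whose
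coefficients are Hochschild cycles. This is the usual trace of an endomorphism
of a twisted module. Its class depends only on the class of $b$, and is
unchanged by a gauge transformation of the pair $(\tau,b)$. Put
\[
\Tr_\tau(b)=J\Big(\sum_{k\geq0}b[\tau|\cdots|\tau]\Big),\qquad
h_\tau=\Tr_\tau(1),\qquad \e_\tau=\iota^*h_\tau .
\]
Differentiating $F(\tau)=0$ shows that each
$\partial_i\tau=\partial\tau/\partial t_i$ is such a cocycle.

\begin{lem}\label{lem:trace}
Write $\dlog\tau=\sum\ell_i\,dt_i$.
\begin{enumerate}
\item[(i)] One has $h_{\tau\tau'}=h_\tau h_{\tau'}$ for the product of Section
2, and
\[
\Tr_\tau(\partial_{i_1}\tau\cdots\partial_{i_k}\tau)
=ev^*(\ell_{i_1}\cdots\ell_{i_k})\,h_\tau .
\]
\item[(ii)] One has $Dh_\tau=0$, $\sigma(\ell_i)h_\tau=\partial_ih_\tau$ and
$\partial_i\e_\tau=0$.
\item[(iii)] If $R\neq\Z/2$, then $\e_\tau=1$.
\end{enumerate}
\end{lem}

\begin{proof}
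(i) The cycle attached to $(\tau\otimes1+1\otimes\tau',\,b\otimes b')$ is the
shuffle product of those attached to $(\tau,b)$ and $(\tau',b')$. With
$b=b'=1$, property (J2) gives the first formula.

Now take $\tau'=0$ and $b=1$. Restriction of $1\otimes z$ to the diagonal
defines a ring map $\Phi$ from $H[t_1,\dots,t_r]$ to the cohomology of
$\delta+[\tau,-]$. By (J2), $\Tr_\tau(\Phi z)=ev^*(z)h_\tau$. The weight
filtration shows that $\Phi$ is an isomorphism. Its target is thus commutative,
and the stabilizer of $\tau$ acts trivially on it. The definition of $\dlog$
now reads $\Phi(\ell_i)=[\partial_i\tau]$, and the second formula follows.

(ii) On normalized chains, $B$ kills $\sum1[\tau|\cdots|\tau]$. It sends
$\sum\partial_i\tau[\tau|\cdots|\tau]$ to
$\partial_i\sum1[\tau|\cdots|\tau]$. Together with (i) and (J1), this gives the
first two equations. Applying $\iota^*$ gives the third.

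(iii) For $R\subset\Q$, this follows from $\partial_i\e_\tau=0$. Let $R=\Z/p$
with $p$ odd. Removing leading terms one at a time, we write any $\tau$ as a
convergent product of elements $c(w)$, with $c$ an $\infty$-system of an odd
class and $w$ a monomial. So it suffices to treat $\infty$-systems.

Suppose that the assertion fails. Let $j$ be the least exponent for which some
such system $c$ has $\e_c=1+at^j+\cdots$ with $a\neq0$. The twisting cochain
$c'=-\bar c$ has the opposite linear term in cohomology. By (J3), reversal of
loops sends $h_c$ to $h_{c'}$. Reversal fixes constant loops, so
$\e_{c'}=\e_c$. The product $cc'$ has no linear term, and is therefore a
product of systems in the variables $t^k$, $k\geq2$. By the choice of $j$, we
get $\e_c^2=\e_{cc'}\equiv1$ modulo $t^{2j}$. Thus $2a=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:normal}
For $R=\K$, each $y_i$ has an $\infty$-system $c_i(\nu_i)$ with
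$\dlog c_i=\lambda_i\,d\nu_i$, where $\lambda_i$ is given by
\eqref{eq:lambda}.
\end{lem}

\begin{proof}
Take an $\infty$-system $c(t)$ for $y_i$ and write
$\dlog c=\sum_{j\geq1}g_jt^{j-1}dt$, so that $g_1=y_i$. If $c_z$ is an
$\infty$-system for $z$, then multiplication by $c_z(t^j)$ adds $jz$ to $g_j$
and leaves the earlier coefficients unchanged. Hence we may arrange that
$g_j=0$ for all $j>1$ prime to $p$.

By Lemma \ref{lem:trace}(ii), $\sum\sigma(g_j)t^j=t\,\partial_th_c/h_c$. For
any series $h$ with constant term $1$ over a commutative $\Z/p$-algebra, the
coefficients $b_j$ of $t\,\partial_th/h$ satisfy $b_{pj}=b_j^p$. Indeed, this
is clear for the series $1-at^k$, and $h$ is a product of these. Therefore
\[
\sigma(g_{pj})=\sigma(g_j)^p=\sigma(\xi(g_j)),
\]
where the second equality holds because $\sigma$ commutes with Steenrod powers.

By formality, $\sigma$ is identified with the de Rham differential
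$B:H\to HH_*(H)$. This is injective in positive degrees, as $H$ is exterior.
Thus $g_{pj}=\xi(g_j)$ for all $j$, which proves the lemma.
\end{proof}

\begin{prop}\label{prop:volume}
Let $\tau$ be a twisting cochain over $T$ whose linear term represents
$\tau_H=\sum y_i\nu_i$, and write $\dlog\tau=\sum\ell_i\,d\nu_i$. Define
$u_\tau\in P$ by
\[
\int u_\tau\,y_I=\int\e_\tau\,\ell_I\qquad\text{for all } I .
\]
Then $u_\tau$ is a unit. The quasi-isomorphisms \eqref{eq:zigzag} identify
$[m]$ with $u_\tau\smile[m_0]$, and $\Delta$ with $u_\tau^{-1}\Delta_0u_\tau$.
\end{prop}

\begin{proof}
Poincar\'e duality determines $u_\tau$. It has degree zero and its part of
weight zero is $1$. The degree zero part of $P$ has bounded weight, so $u_\tau$
is a unit.

By the Koszul resolution, the coefficients of the series
$Z_I=\sum y_I[\tau_H|\cdots|\tau_H]$ form a basis of
$HH_*(H)=H\otimes T^\vee$. For $f\in P$ of degree zero, the functional
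$f\smile[m_0]$ takes $Z_I$ to $\int fy_I$.

Let $\tau_E$ be the universal twisting cochain of $E$, and let
$I=\{i_1<\dots<i_k\}$. The cycle
$\sum\partial_{i_1}\tau_E\cdots\partial_{i_k}\tau_E\,[\tau_E|\cdots|\tau_E]$
maps to $Z_I$ on the side of $H$. On the side of $A$, it maps to the cycle of
Lemma \ref{lem:trace}(i). Hence $[m]$ takes $Z_I$ to
$\int\iota^*(ev^*(\ell_I)h_\tau)=\int\e_\tau\ell_I$. This proves that
$[m]=u_\tau\smile[m_0]$.

The identifications induced by \eqref{eq:zigzag} preserve cup products and $B$.
So \eqref{eq:BV} becomes $u_\tau\Delta(f)=\Delta_0(u_\tau f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Take $\tau=c_1(\nu_1)\cdots c_l(\nu_l)$ with $c_i$ as in Lemma
\ref{lem:normal}, and put $\e_i=\e_{c_i}$. Then $\ell_i=\lambda_i$. By Lemma
\ref{lem:trace}, we have $\e_\tau=\e_1\cdots\e_l$ and $\e_i\in H[\nu_i^p]$, and
$\e_i=1$ for odd $p$. Proposition \ref{prop:volume} gives the formula.

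Suppose that $p=2$, that the generators are odd and that there is no
$2$-torsion. By Proposition \ref{prop:odd}(i), all the systems used in Lemma
\ref{lem:normal} can be chosen as reductions of systems over $\Z_{(2)}$. Then
$\e_i=1$ by Lemma \ref{lem:trace}(iii).
\end{proof}

An element $f$ with $\Delta f=1$ is a dilation in the sense of Seidel and
Solomon \cite{SS}. The proof of (b)$\Rightarrow$(d) below is a formal version
of Moser's method for normalizing a volume form.

\begin{proof}[Proof of Theorem \ref{thm:4}]
The implication (d)$\Rightarrow$(a) follows from \eqref{eq:BV}, and
(a)$\Rightarrow$(b) from $\Delta_0(y_1\nu_1)=1$. Condition (b) says that $[m]$
lies in the image of $B^\vee$. Equivalently, $u_\tau$ lies in the image of
$\Delta_0$ for one, and hence for every, $\tau$ as in Proposition
\ref{prop:volume}.

(b)$\Rightarrow$(d). Suppose that $u_\tau=1+u_j+\cdots$, where $u_j$ has weight
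$j\geq1$. Since $\Delta_0$ is homogeneous for the weight, $u_j=\Delta_0v$ for
some $v=\sum z_\alpha\nu^\alpha$ of degree one and weight $j+1$. The classes
$z_\alpha$ are flat. Multiply $\tau$ by the corresponding systems
$c_{z_\alpha}(\nu^\alpha)$.

Modulo weights $>j$, this leaves $\e_\tau$ unchanged and adds
$\partial v/\partial\nu_i$ to $\ell_i$. Since
$\int\partial f/\partial y_i=0$ for all $f$, the change in $\int u_\tau y_I$ is
\[
\int\sum_i\frac{\partial v}{\partial\nu_i}\frac{\partial y_I}{\partial y_i}
=\int(\Delta_0v)\,y_I .
\]
Using $-v$ in place of $v$, we therefore remove $u_j$. After finitely many
steps, $u_\tau=1$. An $A_\infty$-inverse of $E\to H$, followed by $E\to A$, is
then the required map.

(b)$\Rightarrow$(c). By (b), $\int$ vanishes on the subalgebra
$\iota^*(\ker D)$ of $H$. This subalgebra contains the coefficients of $\e_i$,
because $Dh_{c_i}=0$. It also contains $\xi(y_i)$, which is the restriction of
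the $D$-cycle $ev^*\xi(y_i)-ev^*(y_i)\sigma(y_i)^{p-1}$. Classes of this form
occur in \cite{BO}.

(c)$\Rightarrow$(b). We have $\Delta_0u=0$, since $\Delta(1)=0$. The complex
$(P,\Delta_0)$ is the tensor product of the complexes
$\wedge(y_i)\otimes\K[\nu_i]$. It is therefore the direct sum of the span of
the cycles
\[
\prod_{i\notin I}y_i\nu_i^{pk_i}\prod_{i\in I}\nu_i^{pk_i+p-1}
\]
and an acyclic subcomplex spanned by the other monomials.

Up to sign, the coefficient of such a cycle in $u$ is the coefficient of the
corresponding monomial in the $\nu_i$ in $\int\e_1\cdots\e_l\lambda_I$, divided
by $\int y_1\cdots y_l$. As $\e_i\in H[\nu_i^p]$, only the terms $\xi^r(y_i)$
of $\lambda_i$ with $r\geq1$ contribute. These lie in the span of the
$\xi(y_j)$, because $\xi$ is additive and kills decomposables by the Cartan
formula. By (c), all these coefficients vanish. Hence $u$ is a boundary.
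\end{proof}

The following is the conjecture on formality with duality stated in \cite{Mu}.
Formality alone, over principal ideal domains of characteristic zero, is
announced there.

\begin{cor}\label{cor:Lie}
Let $G$ be a simply-connected compact Lie group, and let $R'$ be a commutative
ring in which the torsion primes of $H_*(G;\Z)$ are invertible. Then some
$A_\infty$-quasi-isomorphism $H^*(G;R')\to C^*(G;R')$ matches $[m_0]$ with
$[m]$.
\end{cor}

\begin{proof}
By extension of scalars, it suffices to treat the ring $R\subset\Q$ obtained by
inverting the torsion primes. Both $H^*(G;R)$ and the Pontryagin ring
$H_*(G;R)$ are exterior on odd generators. We may assume that $G$ is
nontrivial.

Choose $a\in H_2(\Omega G;R)$ whose homology suspension $a'$ is an exterior
generator, and choose $x\in H_*(G;R)$ with $a'x=[G]$. The class $a$ is
primitive. By \cite[Theorem 1]{H}, the rotation operator on
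$H_*(LG)=H_*(\Omega G)\otimes H_*(G)$ sends $a\otimes x$ to
$1\otimes a'x=\iota_*[G]$. So $[m]$ lies in the image of $B^\vee$, and the
proof of (b)$\Rightarrow$(d) applies over $R$ without change.
\end{proof}

The next statement extends \cite[Corollary 4.6]{K}. It includes the case $l=2$,
$n=3$, which is left open in \cite[Remark 4.7]{K}.

\begin{cor}
Let $p=2$ and $H^*(M)=\wedge(y_1,\dots,y_l)$, where all generators have degree
$n$. Then $HH^*(C^*(M))\cong P$ as a Gerstenhaber algebra. If $n$ is odd or
$n>l+1$, then $HH^*(C^*(M))\cong(P,\Delta_0)$ as a B-V algebra.
\end{cor}

\begin{proof}
The cohomology lies in degrees divisible by $n\geq2$. So there is no
$2$-torsion, and Theorems \ref{thm:1} and \ref{thm:2} apply. Also $\xi(y_i)=0$
for degree reasons. For odd $n$, we have $\e_i=1$ by Theorem \ref{thm:3}. In
general, the coefficient of $\nu_i^j$ in $\e_i$ has degree $j(n-1)$, so it
vanishes unless $n$ divides $j$. For $j>0$ its degree is then at least
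$n(n-1)$, which exceeds $nl$ if $n>l+1$. Now apply Theorem \ref{thm:4}.
\end{proof}

\begin{rem}\label{rem:exotic}
Let $V$ be the pull-back of the octonionic Hopf bundle along the collapse map
$S^3\times S^5\to S^8$, and let $M$ be the sphere bundle of
$V\oplus{\mathbb R}^2$. This closed $17$-manifold has torsion-free cohomology
$\wedge(y_3,y_5,y_9)$, where the subscripts are degrees and $y_9$ comes from
the Thom class of $V\oplus{\mathbb R}$. At $p=2$ we have
$\xi(y_3)=\xi(y_5)=0$ and $\xi(y_9)=w_8(V)y_9=y_3y_5y_9$. Theorem \ref{thm:3}
gives
\[
u=1+y_3y_5\nu_9 .
\]
By Theorem \ref{thm:4}, the B-V algebra $HH^*(C^*(M))$ is not isomorphic to
$(P,\Delta_0)$, although $C^*(M)$ is formal.

The same happens for every $p\geq5$. The element
$\alpha_1\in\pi_{2p}(S^3)=\pi_{2p-3}(\Omega^3S^3)$ defines an $S^3$-fibration
with a section over $S^{2p-2}$. Pull it back to $S^3\times S^{2p-5}$. The total
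space has torsion-free exterior cohomology, and $\mathcal P^1$ of the fibre
class is a nonzero class of top degree. So condition (c) fails.
\end{rem}

\end{document}
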